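\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\CW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}_p}
\newcommand{\Proof}{\noindent\textit{Proof.}\hspace{2mm}}
\newcommand{\qeda}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textit{#1.}\hspace{1mm}}

\begin{document}
\title{\bf Separable $p$-harmonic functions in an arbitrary cone\\ and the related ergodic problem on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract} We prove existence and uniqueness of the positive separable $p$-harmonic functions in the cone over any relatively compact domain of a Riemannian manifold with nonpolar complement. Nothing is assumed on the regularity of the boundary or on the curvature. The related ergodic problem with boundary blow-up is solvable exactly when the domain satisfies the Wiener criterion. We also obtain the asymptotics of bounded $p$-harmonic functions in such cones, and classify the positive ones of finite order.}

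\medskip
\noindent{\footnotesize{\it 2020 Mathematics Subject Classification.} 35J92, 35P30, 31C45, 35B53.\\
{\it Key words.} $p$-harmonic functions, cones, ergodic constant, Wiener criterion.}

\section{Introduction}

Denote by $(r,\sigma)$ the spherical coordinates in $\R^N$ and by $C_S$ the cone generated by a domain $S\subset S^{N-1}$. The positive harmonic functions in $C_S$ which vanish on the lateral boundary and have the form
\begin{equation}\label{sep}
u=r^{-\beta}\omega(\sigma)
\end{equation}
come from the first Dirichlet eigenvalue of $S$, which is simple however irregular $\partial S$ may be. For the $p$-Laplace equation, $1<p<\infty$, the same substitution leads to
\begin{equation}\label{eig}
-\dv_g\left((\beta^2\omega^2+|\nabla\omega|^2)^{p/2-1}\nabla\omega\right)
=\beta\lambda\,(\beta^2\omega^2+|\nabla\omega|^2)^{p/2-1}\omega\quad\mbox{in }S,
\end{equation}
where $g$ is the metric of the sphere and $\lambda=\beta(p-1)+p-N$. In general this problem does not come from a Rayleigh quotient, so the convexity argument which gives the simplicity of the first eigenvalue of the $p$-Laplacian in any domain \cite{Li} is not available.

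The case $N=2$ was solved by Krol \cite{Kr} and by Kichenassamy and V\'eron \cite{KV}. For smooth $S$, existence and uniqueness of $(\beta,\omega)$ are due to Tolksdorf \cite{To} in the regular case $\beta<0$, and to V\'eron \cite{Ve} in the singular case $\beta>0$. Porretta and V\'eron \cite{PV} fixed $\beta>0$ and took $\lambda$ as the unknown. With $v=-\beta^{-1}\ln\omega$, the Dirichlet problem for (\ref{eig}) becomes an ergodic problem of the type studied in \cite{LL}:
\begin{equation}\label{erg}
\left\{\begin{array}{l}
F_\beta[v]:=-\Delta_g v-(p-2)\dfrac{\nabla^2v(\nabla v,\nabla v)}{1+|\nabla v|^2}+\beta(p-1)|\nabla v|^2=-\lambda\quad\mbox{in }S,\\[3mm]
\lim_{x\to\partial S}v(x)=\infty .
\end{array}\right.
\end{equation}
They proved that it has a unique solution $(\lambda,v)$, up to adding a constant to $v$, when $S$ is a smooth bounded domain of a manifold with nonnegative Ricci curvature.

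Gkikas and V\'eron \cite{GV} later constructed a singular separable solution for every spherical domain with nonpolar complement. They proved its uniqueness when $S$ is Lipschitz, using the boundary Harnack theory of Lewis and Nystr\"om \cite{LN}. Very recently Hara \cite{Ha} extended the boundary Harnack principle to uniform domains, so that any two profiles $\omega$ are comparable when $C_S$ is uniform. No such principle holds in general domains, even for $p=2$.

In this article we remove all the assumptions on the boundary and on the curvature. Throughout, $(M,g)$ is a smooth $d$-dimensional Riemannian manifold, $d\ge1$, and $S\subset M$ is a nonempty connected open set with compact closure. We shall refer to the condition
\begin{equation}\label{H}
1\notin W^{1,p}_0(S).
\end{equation}
If $M$ is connected, it fails only when $M$ is compact and $M\setminus S$ has zero $p$-capacity. A point $y\in\partial S$ is \emph{$p$-regular} if, in a local chart,
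\begin{equation}\label{wiener}
\int_0\Big(r^{p-d}\capa\big(\overline B_r(y)\setminus S,\,B_{2r}(y)\big)\Big)^{1/(p-1)}\frac{dr}{r}=\infty .
\end{equation}
Every boundary point is $p$-regular when $p>d$.

\medskip
\noindent{\bf Theorem A.} {\it For every $\beta>0$ there is exactly one real number $\lambda=\lambda_\beta$ for which (\ref{eig}) has a positive weak solution $\omega\in W^{1,p}_0(S)$. This solution is smooth, bounded and unique up to a constant factor. One has $\lambda_\beta>0$ if (\ref{H}) holds, and $\lambda_\beta=0$ otherwise. Set $v_\beta=-\beta^{-1}\ln\omega$.

(i) If $v\in C^2(S)$ satisfies $F_\beta[v]\le-\lambda_\beta$ in $S$, with no boundary condition, then $v-v_\beta$ is constant.

(ii) The function $v_\beta$ tends to $\infty$ at $y\in\partial S$ if and only if $y$ is $p$-regular.

(iii) Problem (\ref{erg}) has a solution $(\lambda,v)\in\R\times C^2(S)$ if and only if all points of $\partial S$ are $p$-regular. In that case $\lambda=\lambda_\beta$ and $v-v_\beta$ is constant.}

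\medskip
Let $C_S=(0,\infty)\times S$ carry the metric $dr^2+r^2g$. For $M=S^{N-1}$ this is the Euclidean cone, and $d=N-1$. We say that a function $u$ on $I\times S\subset C_S$, where $I$ is an open interval, \emph{vanishes laterally} if $\eta(r)u\in W^{1,p}_0(I\times S)$ for all $\eta\in C_c^\infty(I)$. A $p$-harmonic function which tends to $0$ on $I\times\partial S$ has this property.

\medskip
\noindent{\bf Theorem B.} {\it Assume (\ref{H}). Up to constant factors, $C_S$ carries exactly two positive $p$-harmonic functions of the form (\ref{sep}) which vanish laterally. They are $r^{-\beta_S}\omega_S$ and $r^{\tilde\beta_S}\tilde\omega_S$, with $\beta_S,\tilde\beta_S>0$.}

\medskip
These two functions also govern the solutions which are not separable. For smooth cones, asymptotics of the following kind go back to \cite{To}.

\medskip
\noindent{\bf Theorem C.} {\it Assume (\ref{H}). There exist $\delta,C>0$ with the following property. If $u$ is bounded and $p$-harmonic in $C_S\cap\{r<1\}$, respectively in $C_S\cap\{r>1\}$, and vanishes laterally, then for some $\Theta\in\R$
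$$|u-\Theta r^{\tilde\beta_S}\tilde\omega_S|\le Cr^{\tilde\beta_S+\delta}\sup|u|,\quad\mbox{respectively}\quad
|u-\Theta r^{-\beta_S}\omega_S|\le Cr^{-\beta_S-\delta}\sup|u| .$$}

We say that $u\ge0$ has \emph{finite order} at $0$ if $\liminf_{r\to0}r^\gamma\sup_Su(r,\cdot)<\infty$ for some $\gamma>0$, and similarly at $\infty$ with $r^{-\gamma}$. We fix $x_0\in S$ and denote by $k_S(x)=\inf\int ds/\operatorname{dist}(\cdot,\partial S)$ the quasihyperbolic distance, the infimum being over the paths from $x_0$ to $x$ in $S$.

\medskip
\noindent{\bf Theorem D.} {\it Assume (\ref{H}), and consider $p$-harmonic functions which vanish laterally.

(i) If $u\ge0$ is defined for small $r$ and has finite order at $0$, then $u-Ar^{-\beta_S}\omega_S$ is bounded near $r=0$ for some $A\ge0$. The same holds at $\infty$ with $Br^{\tilde\beta_S}\tilde\omega_S$, $B\ge0$.

(ii) For all $A,B\ge0$ there is exactly one such function $u_{A,B}$ in $C_S$ for which $u_{A,B}-Ar^{-\beta_S}\omega_S-Br^{\tilde\beta_S}\tilde\omega_S$ is bounded. The $u_{A,B}$ are precisely the nonnegative solutions in $C_S$ of finite order at $0$ and at $\infty$.

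(iii) If $k_S\in L^s(S)$ for some $s>d$, the finite order conditions hold automatically.}

\medskip
In particular, a positive solution in $C_S$ which is bounded at one end and has finite order at the other is separable. The hypothesis of (iii) holds for John domains (see \cite{St}), hence for uniform and Lipschitz domains. For $p=2$, Ancona \cite{An} proved the classification in (ii) for every $S$ without any growth condition. We have not been able to decide whether this remains true for $p\ne2$ outside the class in (iii). Theorems A, B and C are not affected by this restriction.

Everything rests on one estimate, Proposition \ref{key}: the difference between a subsolution and a separable solution obeys an $L^n$--$L^\infty$ bound up to the boundary, in any domain. It yields a comparison principle on sets of small measure, which we use for uniqueness in the way Berestycki, Nirenberg and Varadhan \cite{BNV} do for linear operators. Hara \cite{Ha} also applies De Giorgi's iteration to a difference of solutions. His levels are those of the quotient, and this is where the geometry of the domain enters. Our levels are additive constants.

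\section{The singular case}

We work on the cylinders $Q_I=I\times S$, where $I\subset\R$ is an open interval, with the product metric. We write $D=(\partial_t,\nabla)$ and $\CA(\xi)=|\xi|^{p-2}\xi$, and for $a\in\R$ we consider
\begin{equation}\label{cyl}
-\dv\big(e^{at}\CA(Du)\big)=0 .
\end{equation}
For $t=\ln r$ and $a=d+1-p$ this is the $p$-Laplace equation in $C_S$. Solutions are preserved by translations in $t$, by addition of constants and by multiplication by constants. A direct computation shows that $e^{-\beta t}\omega(x)$ is a solution (supersolution) of (\ref{cyl}) if and only if $\omega$ is a solution (supersolution) of (\ref{eig}) with
\begin{equation}\label{la}
\lambda=\beta(p-1)-a .
\end{equation}
Let $\CW(I)$ be the space of functions $u$ such that $\eta(t)u\in W_0^{1,p}(Q_I)$ for all $\eta\in C_c^\infty(I)$, and let $\CH(I)$ be the set of weak solutions of (\ref{cyl}) in $\CW(I)$. We use the following classical facts \cite{HKM,Dib,To2}.

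\smallskip
(F1) Solutions satisfy interior $C^{1,\alpha}$ estimates and are smooth where $Du\neq0$. Nonnegative solutions satisfy the Harnack inequality, and nonnegative supersolutions the weak Harnack inequality.

(F2) If $u$ is a continuous subsolution and $u_+\in\CW(I)$, the extension of $u_+$ by zero is a subsolution in $I\times M$. Hence, for $P\in Q_I$, $r\le r_0(M,S)$ and $B_r(P)\subset I\times M$,
$$u_+(P)^p\le Cr^{-d-1}\int_{B_r(P)\cap Q_I}u_+^p .$$
In particular the elements of $\CH(I)$ are bounded in $Q_J$ for $J\Subset I$. By (F1) and Caccioppoli's inequality, a sequence in $\CH(I)$ which is uniformly bounded in each such $Q_J$ has a subsequence converging locally uniformly to an element of $\CH(I)$.

(F3) If $u,u'\in W^{1,p}(Q_J)$ are solutions, $J$ is bounded, $(u-u')_+\in\CW(J)$ and $u\le u'$ on the two bases of $Q_J$, then $u\le u'$ in $Q_J$.

\smallskip
The next estimate is proved in the Appendix.

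\begin{prop}\label{key}
Let $\beta>0$ and let $U=e^{-\beta t}\omega\in\CH(\R)$ be positive. There exist $n=n(p)$ and $C=C(p,a,\beta,M,S)$ with the following property. Let $T,\theta\in\R$, $I=(T-1,T+1)$, and let $u\in C^1(Q_I)$ be a weak subsolution of (\ref{cyl}) such that $w=(u-\theta U)_+$ is bounded and belongs to $\CW(I)$. Then
$$\sup_Sw(T,\cdot)\le C\|w\|_{L^n(Q_I)} .$$
\end{prop}

The constant does not depend on $\theta$. Since $S$ has finite measure, we infer:

\begin{cor}\label{narrow}
For every $\kappa>0$ there is a compact set $K_\kappa\subset S$ containing $x_0$, independent of $T$, $\theta$ and $u$, such that if moreover $w=0$ on $I\times K_\kappa$, then $\sup_Sw(T,\cdot)\le\kappa\sup_{Q_I}w$.
\end{cor}

\noindent{\bf Proof of Theorem A.} Write $\Omega_\psi=(\beta^2\psi^2+|\nabla\psi|^2)^{1/2}$ and
$$\CN\psi=\Omega_\psi^{p-2}\psi,\qquad \mathcal J\psi=-\dv_g(\Omega_\psi^{p-2}\nabla\psi)+\beta^2\CN\psi .$$
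Equation (\ref{eig}) reads $\mathcal J\omega=\mu\CN\omega$ with $\mu=\beta(\lambda+\beta)$.

\step{Step 1: A logarithmic estimate} Let $\psi\in W^{1,p}_{loc}(S)$ be locally bounded below by positive constants, and let $\mathcal J\psi\ge\mu\CN\psi$ weakly, with $\mu\ge0$. Put $W=\Omega_\psi/\psi\ge\beta$. Testing with $|\zeta|^p\psi^{1-p}$, where $\zeta\in C_c^1(S)$, gives
$$\int_S\big((\mu-p\beta^2)W^{p-2}+(p-1)W^p\big)|\zeta|^p\le p\int_SW^{p-1}|\zeta|^{p-1}|\nabla\zeta| .$$
By Young's inequality,
\begin{equation}\label{log}
\int_S\Big((\mu-p\beta^2)W^{p-2}+\frac{p-1}2W^p\Big)|\zeta|^p\le C\int_S|\nabla\zeta|^p .
\end{equation}
The infimum of the bracket over $W\ge\beta$ tends to $\infty$ with $\mu$. Fixing $\zeta$, we find
\begin{equation}\label{mu}
\mu\le C(p,\beta,S).
\end{equation}
Since $\beta^2W^{p-2}\le\beta W^{p-1}$, (\ref{log}) also gives
\begin{equation}\label{log2}
\int_S|\nabla\ln\psi|^p|\zeta|^p\le C\int_S(|\zeta|^p+|\nabla\zeta|^p),
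\end{equation}
and by Fatou's lemma this holds for all $\zeta\in W^{1,p}_0(S)$.

\step{Step 2: Existence} We use a perturbation which is customary in Krein--Rutman theory. The space $X=W_0^{1,p}(S)$ with the norm $\|\psi\|=\|\Omega_\psi\|_{L^p}$ is uniformly convex and uniformly smooth, and $\mathcal J$ is the derivative of $\|\cdot\|^p/p$. Thus $\mathcal J:X\to X^*$ is a homeomorphism and $\|\mathcal J\psi\|_*=\|\psi\|^{p-1}$. Testing with $\psi_-$ shows that $\mathcal J\psi\ge0$ implies $\psi\ge0$. As $|\CN\psi|\le\Omega_\psi^{p-1}/\beta$, the map $\CN$ is continuous and bounded from $X$ to $L^{p'}(S)$, hence compact from $X$ to $X^*$.

For $\eps>0$ and $\psi\ge0$ we have $\|\CN\psi+\eps\|_*\ge c\eps$. Therefore
$$\psi\longmapsto \mathcal J^{-1}\left(\frac{\CN\psi+\eps}{\|\CN\psi+\eps\|_*}\right)$$
is a continuous compact map of $\{\psi\ge0,\ \|\psi\|\le1\}$ into itself. Schauder's theorem provides $\omega_\eps\ge0$ and $\mu_\eps>0$ with
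$$\|\omega_\eps\|=1,\qquad \mathcal J\omega_\eps=\mu_\eps(\CN\omega_\eps+\eps).$$
The function $e^{-\beta t}\omega_\eps$ is a supersolution of (\ref{cyl}) for $a=p\beta$, so $\omega_\eps$ is locally bounded away from $0$ by (F1). By (\ref{mu}) the $\mu_\eps$ are bounded. Along a sequence $\eps\to0$, therefore, $\mu_\eps\to\mu$ and $\mathcal J\omega_\eps$ converges in $X^*$. Then $\omega_\eps\to\omega$ in $X$, with $\omega\ge0$, $\|\omega\|=1$ and $\mathcal J\omega=\mu\CN\omega$.

Now let $\omega\in X$ be any nontrivial nonnegative solution of (\ref{eig}), and define $a$ by (\ref{la}). Then $U=e^{-\beta t}\omega\in\CH(\R)$ and $|DU|\ge\beta U$. By (F1) and (F2), $\omega$ is positive, smooth and bounded. Testing (\ref{eig}) with $\omega$ shows that $\lambda\ge0$, with equality only if $\omega$ is constant.

\step{Step 3: Uniqueness} Let $(\lambda,\omega)$ be as in the last paragraph, and let $v\in C^2(S)$ satisfy $F_\beta[v]\le-\lambda$. Then $\psi=e^{-\beta v}$ is a supersolution of (\ref{eig}). Let $\theta>\theta_0:=\inf_S\psi/\omega$ and $f=(\theta\omega-\psi)_+\not\equiv0$. Where $f>0$ we have $|\nabla\psi|\le\theta\omega|\nabla\ln\psi|$, which is in $L^p(S)$ by (\ref{log2}). So $f\in W^{1,p}(S)$, and $0\le f\le\theta\omega$ gives $f\in X$.

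Apply Proposition \ref{key} to the subsolution $-e^{-\beta t}\psi$, with $-\theta$ in place of $\theta$ and $T=0$. We obtain
$$\sup f\le C\|f\|_{L^n(S)}\le C\,|\{\psi<\theta\omega\}|^{1/n}\sup f .$$
Hence $|\{\psi<\theta\omega\}|\ge C^{-n}$ for all $\theta>\theta_0$. Letting $\theta\downarrow\theta_0$, we see that the set $\{\psi=\theta_0\omega\}$ has positive measure. Thus $z=v+\beta^{-1}\ln\omega$ attains its maximum in $S$. Subtracting the equation of $-\beta^{-1}\ln\omega$ from the inequality for $v$ gives $-a^{ij}\nabla_{ij}z+b^i\nabla_iz\le0$, with $(a^{ij})$ uniformly elliptic and $b^i$ locally bounded. By the strong maximum principle $z$ is constant, and so $F_\beta[v]=-\lambda$.

Given two solutions $(\lambda,\omega)$ and $(\lambda',\omega')$ with $\lambda\le\lambda'$, we take $v=-\beta^{-1}\ln\omega'$. It follows that $\omega'/\omega$ is constant and $\lambda=\lambda'$. If (\ref{H}) fails, the solution is $(0,1)$. This proves the first assertions of the theorem and (i).

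\step{Step 4: Boundary behaviour} If $p>d$, all boundary points are $p$-regular and $\omega$ tends to $0$ on $\partial S$ by Morrey's theorem. Let $p\le d$, $y\in\partial S$, $P=(0,y)$ and $E_r=\overline B_r(y)\setminus S$. In a chart,
$$2r\capa(E_r,B_{2r})\le\capa\big([-r,r]\times E_r,\,(-2r,2r)\times B_{2r}\big)\le Cr\capa(E_r,B_{2r}).$$
The first inequality follows by slicing, the second by using product test functions and Poincar\'e's inequality. So (\ref{wiener}) is equivalent to the Wiener condition for $Q_\R$ at $P$, in dimension $d+1$. If it holds, then $U\to0$ at $P$ by the theorem of Maz'ya and Gariepy--Ziemer \cite{GZ}, that is, $v_\beta\to\infty$ at $y$.

Suppose it fails, so that $E=(\R\times(M\setminus S))\setminus\{P\}$ is thin at $P$. We argue as for weak barriers (compare \cite{Bj}). By the theorem of Kilpel\"ainen and Mal\'y \cite{KM}, there is a function $f$, superharmonic for (\ref{cyl}) near $P$, with $f(P)<\liminf_{E\ni P'\to P}f(P')$. Choose $c>f(P)$ and a small ball $G$ centered at $P$ such that $f>c$ on $E\cap\overline G$. As $f$ is lower semicontinuous, $h=(c-f)_+$ is a bounded subsolution near $\overline G$ which vanishes near each point of $E\cap\overline G$. Also $\{f\le c\}\cap\partial G$ is a compact subset of $Q_\R$, so $h\le CU$ on $\partial G\cap Q_\R$. Since $\{P\}$ has zero capacity, comparison gives $h\le CU$ in $G\cap Q_\R$. But $\operatorname{ess\,limsup}_{P'\to P}h(P')=h(P)>0$, and $h=0$ on $E\cap G$. Hence $U$ does not tend to $0$ at $P$, and (ii) is proved.

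Finally let $(\lambda,v)$ solve (\ref{erg}) and put $\psi=e^{-\beta v}$. The function $(\psi-\eps)_+$ has compact support in $S$. Using it as a test function in (\ref{eig}), we get
\begin{equation}\label{energy}
\int_{\{\psi>\eps\}}\Omega_\psi^p\le\beta(|\lambda|+\beta)\int_{\{\psi>\eps\}}\Omega_\psi^{p-2}\psi^2\le(|\lambda|+\beta)\int_{\{\psi>\eps\}}\Omega_\psi^{p-1}\psi .
\end{equation}
By H\"older's inequality $(\psi-\eps)_+$ stays bounded in $X$ as $\eps\to0$. Thus $\psi\in X$, and (iii) follows from Step 3 and (ii).\qeda

We next examine how $\lambda_\beta=\lambda_\beta(S)$ depends on $\beta$ and on $S$. By Rellich's theorem, (\ref{H}) is equivalent to the Poincar\'e inequality in $W_0^{1,p}(S)$, so it passes to subdomains. \emph{We assume (\ref{H}) from now on, except in the Appendix.}

\begin{prop}\label{map}
The function $\beta\mapsto\lambda_\beta$ is continuous and strictly decreasing on $(0,\infty)$, and tends to $\infty$ as $\beta\to0$. If subdomains $S_j$ increase to $S$, then $\lambda_\beta(S_j)\to\lambda_\beta(S)$.
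\end{prop}

\Proof Let $\beta<\beta'$. Then $F_\beta[v_{\beta'}]=-\lambda_{\beta'}-(\beta'-\beta)(p-1)|\nabla v_{\beta'}|^2$. If $\lambda_{\beta'}\ge\lambda_\beta$, Theorem A(i) gives $F_\beta[v_{\beta'}]=-\lambda_\beta$. Then $\nabla v_{\beta'}=0$, contrary to (\ref{H}). In the same way, Theorem A(i) in a subdomain $S'$ gives $\lambda_\beta(S')\ge\lambda_\beta(S)$.

Let $\beta_j\to\beta>0$ and $S_j\uparrow S$, where $S_j=S$ is allowed. By monotonicity the numbers $\lambda_{\beta_j}(S_j)$ are bounded. Normalize the corresponding solutions by $\|\omega_j\|_{L^p}=1$. They are bounded in $W_0^{1,p}(S)$, by (\ref{energy}) with $\eps=0$. Any subsequence thus has a further subsequence converging weakly in this space, strongly in $L^p(S)$ and, by (F1), in $C^1_{loc}(S)$. The limit is a nontrivial nonnegative solution of (\ref{eig}), and uniqueness gives $\lambda_{\beta_j}(S_j)\to\lambda_\beta(S)$.

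For $\beta\to0$ we follow \cite{PV}. With $q=\min(p,2)$, the inequalities of H\"older and Poincar\'e give
$$\int_S\Omega_\omega^p=\beta(\lambda_\beta+\beta)\int_S\Omega_\omega^{p-2}\omega^2
\le\beta^{q-1}(\lambda_\beta+\beta)\int_S\Omega_\omega^{p-q}\omega^q\le C\beta^{q-1}(\lambda_\beta+\beta)\int_S\Omega_\omega^p,$$
where $C$ does not depend on $\beta$. Hence $\lambda_\beta\to\infty$.\qeda

\noindent{\bf Proof of Theorem B, singular case.} By Proposition \ref{map}, $\beta\mapsto\beta(p-1)-\lambda_\beta$ is an increasing bijection of $(0,\infty)$ onto $\R$. So for every $a\in\R$ there is exactly one $\beta=\beta(a)>0$ with $\lambda_\beta=\beta(p-1)-a$. By (\ref{la}) and Theorem A, it is the only $\beta>0$ for which $\CH(\R)$ contains a positive function $e^{-\beta t}\omega$, and $\omega$ is unique up to a factor. We take $\beta_S=\beta(d+1-p)$.\qeda

\section{The regular case and the asymptotic expansion}

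\noindent{\bf Proof of Theorem B, regular case.} The reflection $t\mapsto-t$ changes $a$ into $-a$ in (\ref{cyl}). Hence the only negative exponent in (\ref{sep}) is $-\tilde\beta_S$, where $\tilde\beta_S=\beta(p-d-1)$, and its profile is unique up to a factor. The exponent $0$ does not occur, since a $p$-harmonic function in $W_0^{1,p}(S)$ is constant, hence zero by (\ref{H}).\qeda

Because of this symmetry, both parts of Theorem C follow from one statement on (\ref{cyl}). We fix $a\in\R$ and set $\beta=\beta(a)$ and $U=e^{-\beta t}\omega$, with $\sup_S\omega=1$.

\begin{thm}\label{exp}
There exist $\delta,C>0$ such that for every bounded $u\in\CH(0,\infty)$ there is $\Theta\in\R$ with
$$|u-\Theta U|\le Ce^{-(\beta+\delta)t}\sup|u|\quad\mbox{in }Q_{(0,\infty)}.$$
\end{thm}

We need two lemmas.

\begin{lem}\label{decay}
There is $\rho<1$ such that $\sup_S|u(0,\cdot)|\le\rho\sup|u|$ for all $u\in\CH(-2,2)$. Consequently, bounded elements of $\CH(0,\infty)$ tend to $0$ uniformly as $t\to\infty$.
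\end{lem}

\Proof Otherwise there are $u_j\in\CH(-2,2)$ with $|u_j|\le1$ and $\sup_Su_j(0,\cdot)\to1$. Let $k_j$ be the supremum of $(u_j)_+$ on $(-1,1)\times K_{1/2}$. Corollary \ref{narrow}, applied to $u_j-k_j$ with $\theta=0$, gives $u_j(0,\cdot)\le(1+k_j)/2$. So $k_j\to1$, and the Harnack inequality for $1-u_j$ shows that $u_j\to1$ locally uniformly. By (F2), $1\in\CW(-2,2)$. Multiplying by a cutoff $\eta(t)$ and integrating in $t$, we get $1\in W_0^{1,p}(S)$, a contradiction. The last assertion follows by translation and iteration.\qeda

In particular, (F3) extends to bounded solutions in half-cylinders. Together with Corollary \ref{narrow}, this gives the following implication for bounded $u\in\CH(0,\infty)$, $T\ge1$, $\theta\in\R$ and $k,k'\ge0$:
\begin{equation}\label{N}
\left.\begin{array}{ll}
u\le\theta U+k&\mbox{on }(T-1,T+1)\times K_\kappa\\
u\le\theta U+k+k'&\mbox{on }(T-1,T+1)\times S
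\end{array}\right\}
\ \Longrightarrow\ u\le\theta U+k+\kappa k'\ \mbox{ for }t\ge T.
\end{equation}

\begin{lem}\label{harnack}
Let $L\subset Q_{(0,\infty)}$ be compact. If $u$ is any solution of (\ref{cyl}) in $Q_{(0,\infty)}$, $\theta\in\R$ and $z=\theta U-u\ge0$, then $\max_Lz\le C\min_Lz$, with $C$ independent of $u$ and $\theta$.
\end{lem}

\Proof For $\theta=0$ this is (F1), so we may assume $|\theta|=1$. Choose domains $L\subset G\Subset G'\Subset Q_{(0,\infty)}$. The solution $y=1-u$ satisfies $z\le y\le z+2$, and $\sup_{G'}y\le C\inf_{G'}y$. If $\inf_{G'}y\ge4$, then $y/2\le z\le y$ in $G'$ and we are done. Otherwise $|u|\le C$ in $G'$, so $|Du|\le C$ in $G$. Now $z$ solves a linear equation in divergence form with matrix $e^{at}\int_0^1\CA'(sDu+(1-s)\theta DU)\,ds$. In $G$ its eigenvalues are comparable to $(|Du|+|DU|)^{p-2}$, hence to $1$, because $|DU|\ge\beta U$. Moser's Harnack inequality applies.\qeda

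\noindent{\bf Proof of Theorem \ref{exp}.} We have no bound on $u/U$ near $\partial S$, so we allow an additive error and give it a suitable weight, as in the proof of Harris' theorem in \cite{HM}. Set
$$\kappa=\tfrac14e^{-3\beta},\qquad C_0=1\big/\min_{[2,4]\times K_\kappa}U,\qquad\Lambda=8C_0 .$$
We say that $(\theta_1,\theta_2,\eps)$, with $\theta_1\le\theta_2$ and $\eps\ge0$, \emph{encloses} $u$ if
$$\theta_1U-\eps\le u\le\theta_2U+\eps\quad\mbox{in }Q_{(0,\infty)} .$$
Its \emph{size} is $\Delta+\Lambda\eps$, where $\Delta=\theta_2-\theta_1$.

Take such a triple. One of the nonnegative functions $\theta_2U+\eps-u$ and $u-\theta_1U+\eps$ is at least $\Delta U/2$ at $(2,x_0)$. Changing $u$ into $-u$ if necessary, we assume it is the first. Lemma \ref{harnack}, applied to $u-\eps$, gives a constant $c\in(0,1)$, independent of $u$ and of the triple, such that
$$\theta_2U+\eps-u\ge c\Delta\ge c\Delta U\quad\mbox{on }[1,3]\times K_{1/\Lambda}.$$
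We use (\ref{N}) with $T=2$, $\theta=\theta_2-c\Delta$, $k=\eps$, $k'=c\Delta$ and $1/\Lambda$ in place of $\kappa$. With $\eps'=\eps+c\Delta/\Lambda$, we get
$$\theta_1U-\eps'\le u\le(\theta_2-c\Delta)U+\eps'\quad\mbox{for }t\ge2 .$$
On $[2,4]\times K_\kappa$ we have $\eps'\le C_0\eps'U$. Put $\theta_1'=\theta_1-C_0\eps'$ and $\theta_2'=\theta_2-c\Delta+C_0\eps'$. Applying (\ref{N}) to $u$ and to $-u$, with $T=3$, $k=0$ and $k'=\eps'$, we obtain
$$\theta_1'U-\kappa\eps'\le u\le\theta_2'U+\kappa\eps'\quad\mbox{for }t\ge3 .$$
Thus $(\theta_1',\theta_2',\eps'/4)$ encloses $e^{3\beta}u(t+3,x)$. Its size is
$$(1-c)\Delta+\frac{\Lambda\eps'}2=\Big(1-\frac c2\Big)\Delta+\frac{\Lambda\eps}2\le\Big(1-\frac c2\Big)(\Delta+\Lambda\eps),$$
and $|\theta_i'-\theta_i|\le2(\Delta+\Lambda\eps)$.

Start from $(0,0,\sup|u|)$ and iterate. The function $e^{3j\beta}u(t+3j,x)$ is enclosed by a triple of size at most $\Lambda(1-c/2)^j\sup|u|$, whose first two entries converge at the same geometric rate to a common limit $\Theta$. The theorem follows with $e^{-3\delta}=1-c/2$, and so does Theorem C.\qeda

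\begin{cor}\label{gap}
If $u\in\CH(\R)$ and $\liminf_{T\to-\infty}e^{(\beta+\delta)T}\sup_{t>T}|u|=0$, then $u$ is a multiple of $U$.
\end{cor}

\Proof Theorem \ref{exp} for the translates of $u$ gives $|u-\Theta U|\le Ce^{-(\beta+\delta)(t-T)}\sup_{t>T}|u|$ for $t>T$. Here $\Theta=\lim_{t\to\infty}(u/U)(t,x_0)$ does not depend on $T$. Let $T\to-\infty$ along a suitable sequence.\qeda

\section{Positive solutions}

We keep the notation of Section 3. Let $\tilde U=e^{\beta(-a)t}\tilde\omega$, with $\sup_S\tilde\omega=1$, be the second positive separable element of $\CH(\R)$. After reflection, all the previous results apply to it.

\begin{prop}\label{liou}
Let $u\in\CH(\R)$ be nonnegative and bounded for $t>0$, and put $m(t)=\sup_Su(t,\cdot)$. If $\liminf_{t\to-\infty}e^{\gamma t}m(t)<\infty$ for some $\gamma>0$, then $u$ is a multiple of $U$.
\end{prop}

\Proof By Proposition \ref{map} there is a domain $S'\Subset S$ containing $x_0$ with $\lambda_{\beta+\delta}(S')<(\beta+\delta)(p-1)-a$. The separable solution $U'=e^{-\beta't}\omega'$ of (\ref{cyl}) on $S'$, with $\beta'>0$ and $0<\omega'\le1$, therefore has $\beta'<\beta+\delta$.

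Let $T\le0$. By the Harnack inequality, $u(T,\cdot)\ge cu(T,x_0)$ on $S'$. Comparison in $(T,\infty)\times S'$ gives $u\ge cu(T,x_0)e^{\beta'T}U'$ there. Evaluating at $(0,x_0)$, we find $u(T,x_0)\le Ce^{-\beta'T}$.

Take $\kappa=\frac12e^{-\max(\beta',\gamma)}$. By the Harnack inequality again, $u\le C_1e^{-\beta'T}$ on $(T-1,T+1)\times K_\kappa$. The function $m$ is nonincreasing, by comparison with constants. So Corollary \ref{narrow} with $\theta=0$ gives $m(T)\le C_1e^{-\beta'T}+\kappa m(T-1)$, and by iteration
$$m(T)\le2C_1e^{-\beta'T}+\kappa^jm(T-j),\qquad j\ge1 .$$
By the growth assumption and the monotonicity of $m$, the last term tends to $0$ along a subsequence. Hence $m(T)\le2C_1e^{-\beta'T}$, and Corollary \ref{gap} applies.\qeda

\noindent{\bf Proof of Theorem D.} We take $t=\ln r$ and $a=d+1-p$. For $\varphi\in\CW(\R)$ and $T>2$, let $u_T$ be the solution of (\ref{cyl}) in $Q_{(-T,T)}$ with $u_T-\varphi\in W_0^{1,p}(Q_{(-T,T)})$. We put $m_T=\sup_Su_T(0,\cdot)$.

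\step{Step 1: Proof of (i)} By translation and reflection we may assume that $0\le u\in\CH(-\infty,1)$ has finite order at $t=-\infty$. Take $\varphi=\chi(t)u$, where $\chi\ge0$ is smooth, equal to $1$ for $t\le-1$ and to $0$ for $t\ge0$. By (F3), $u_T\ge0$ and
$$u-\sup_Su(0,\cdot)\le u_T\le u+m_T\ \mbox{ for }t\le0,\qquad u_T\le m_T\ \mbox{ for }t\ge0 .$$
Lemma \ref{decay} gives $m_T\le\rho\,(m_T+\sup_{Q_{(-2,0)}}u)$, so $m_T$ is bounded as $T\to\infty$. A subsequence of the $u_T$ converges to a nonnegative $u_\infty\in\CH(\R)$, with $u_\infty$ bounded for $t>0$ and $u_\infty-u$ bounded for $t<0$. By Proposition \ref{liou}, $u_\infty=AU$ with $A\ge0$.

\step{Step 2: Existence of $u_{A,B}$} Take $\varphi=\max(AU,B\tilde U)$. By (F3), $u_T\ge\varphi$, so $m_T\ge\max(A,B)$. Then (F3) gives $u_T\le AU+m_T$ for $t\le0$ and $u_T\le B\tilde U+m_T$ for $t\ge0$. As before, Lemma \ref{decay} bounds $m_T$. In the limit we obtain $u_{A,B}\in\CH(\R)$ with $\varphi\le u_{A,B}\le\varphi+C$. Note that $AU+B\tilde U-\varphi$ is bounded.

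\step{Step 3: Uniqueness of $u_{A,B}$} Let $u,u'\in\CH(\R)$ both differ by at most $L>0$ from $AU$ for $t\le0$, and from $B\tilde U$ for $t\ge0$. Fix $s>1$ and $\kappa>0$. We claim that for all large $T$
$$s^{-1}B\tilde U-\kappa L\le u,\,u'\le sB\tilde U+\kappa L\quad\mbox{on }\{T\}\times S .$$
If $B=0$ this follows from Lemma \ref{decay}. If $B>0$ and $T$ is large, the functions $(u-sB\tilde U)_+$ and $(s^{-1}B\tilde U-u)_+$ are at most $L$ in $Q_{(T-1,T+1)}$ and vanish on $(T-1,T+1)\times K_\kappa$. The same is true for $u'$, and Corollary \ref{narrow} gives the claim.

Similar bounds hold at $t=-T$ with $AU$. By (F3), $u\le s^2u'+(1+s^2)\kappa L$ in $Q_{(-T,T)}$. Letting $T\to\infty$, $\kappa\to0$ and $s\to1$, we get $u\le u'$, and by symmetry $u=u'$. Together with (i) and Step 2, this proves (ii).

\step{Step 4: Proof of (iii)} It suffices to show that
\begin{equation}\label{carleson}
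\sup_Su(0,\cdot)\le Cu(0,x_0)\quad\mbox{for all positive }u\in\CH(-2,2).
\end{equation}
Indeed, by the Harnack inequality $u(t,x_0)$ grows at most exponentially in $|t|$. We prove (\ref{carleson}) by Domar's method \cite{Do}. Let $u(0,x_0)=1$. Harnack chains give $u\le e^{C(1+k_S)}$ in $Q_{(-1,1)}$. For $j\ge1$, the part of $Q_{(-1,1)}$ where $u>2^{j-1}$ thus projects onto a subset of $S$ of measure at most $Cj^{-s}$.

Suppose that $u(P)\ge2^j$, that $B_r(P)\subset(-1,1)\times M$ with $r\le r_0$, and that $u\le2^{j+1}$ in $B_r(P)\cap Q_\R$. Then (F2), applied to $u-2^{j-1}$, gives $r^d\le Cj^{-s}$. So, for $r_j=C'j^{-s/d}$ with $C'$ large, such a ball of radius $r_j$ contains a point where $u>2^{j+1}$. Since $s>d$, we can choose $j_0$ with $\sum_{j\ge j_0}r_j<\min(1/2,r_0)$. If $u\ge2^{j_0}$ somewhere on $\{0\}\times S$, induction shows that $u$ is unbounded in $Q_{(-1/2,1/2)}$, contrary to (F2). This proves (\ref{carleson}).\qeda

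\appendix
\section{Appendix}

This appendix contains the proof of Proposition \ref{key}. The linear equation satisfied by the difference of two solutions has a weight of size $(|DU|+|Dw|)^{p-2}$, about which we know nothing near $\partial S$. We compensate for it by a factor $(U+w)^{2-p}$ in the test function, and control the resulting error by a second test in the equation of $U$. The following inequality says that the combination is coercive.

For vectors $\xi\ne0$ and $z$, a sign $\nu=\pm1$ and $0<\tau\le1/n$, set
$$b=\frac{\CA(\xi+\nu\tau z)-\CA(\xi)}{\nu\tau},\qquad h=(|\xi|+\tau|z|)^{p-2}|z|,$$
$$\Gamma=b\cdot\Big(\big(1-\tfrac1n\big)z+(2-p)(\xi+\tau z)\Big)-p(p-1)\,\CA(\xi)\cdot\Big(z+(1-p)(\xi+\tau z)\Big).$$
The usual monotonicity and continuity inequalities for $\CA$ read
\begin{equation}\label{mono}
b\cdot z\ge c_ph|z|,\qquad|b|\le C_ph .
\end{equation}

\begin{lem}\label{alg}
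There exist $n\ge p+2$ and $c>0$, depending only on $p$, such that $\Gamma\ge c\,(|\xi|^p+h|z|)$.
\end{lem}

\Proof Both sides are $p$-homogeneous in $(\xi,z)$, so let $|\xi|=1$. For $n$ large, $1-\frac1n+(2-p)\tau\ge\frac12$, and (\ref{mono}) gives
$$\Gamma\ge\tfrac12c_ph|z|-C(h+|z|).$$
Moreover $h\ge|z|\min(1,(1+|z|)^{p-2})$, which tends to $\infty$ with $|z|$. Hence there is $R$, independent of $n$ and $\tau$, such that $\Gamma\ge\frac14c_ph|z|$ and $h|z|\ge1$ whenever $|z|\ge R$.

For $|z|\le R$ the quantity $h|z|$ is bounded. Put $s=\xi\cdot z$. As $n\to\infty$, $b$ converges uniformly to $z+(p-2)s\xi$, and $\Gamma$ converges uniformly to
\begin{align*}
&|z|^2+(p-2)s^2-2(p-1)^2s+p(p-1)^2\\
&\qquad=(|z|^2-s^2)+(p-1)(s-p+1)^2+(p-1)^2\ \ge\ (p-1)^2 .
\end{align*}
It remains to fix $n$ large enough.\qeda

\noindent{\bf Proof of Proposition \ref{key}.} We take $n$ from Lemma \ref{alg}. The case $\theta=0$ follows from (F2). Otherwise, after translating and dividing $u$ by a positive constant, we may assume that $T=0$ and $\theta=\nu=\pm1$. On $I=(-1,1)$ the weight $e^{at}$ lies between two positive constants.

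\step{Step 1: Two test functions} Let $q=\max(p,2)$, let $\eta\in C_c^\infty(I)$ with $0\le\eta\le1$, and set
$$V=U+w,\qquad \Phi=n\,w^{n-1}V^{2-p},\qquad\Psi=w^nV^{1-p}.$$
As functions of $(w,U)\in[0,\infty)^2$, $\Phi$ and $\Psi$ are homogeneous of degree $n+1-p>1$, locally Lipschitz, and zero for $w=0$. Since $w$ and $U$ are bounded, $\eta^q\Phi$ and $\eta^q\Psi$ belong to $W_0^{1,p}(Q_I)$.

The function $\eta^q\Phi$ is admissible in the inequality for $u$. Indeed, if $\varphi_j\in C_c^\infty(Q_I)$ converge to it in $W^{1,p}$, so do the compactly supported functions $\min(\eta^q\Phi,(\varphi_j)_+)$. These vanish outside $\{\eta w>0\}$, and on that set $Du=\nu DU+Dw\in L^p$. As $U$ is a solution, we obtain
\begin{equation}\label{test}
\int e^{at}\Big[\big(\CA(Du)-\CA(\nu DU)\big)\cdot D(\eta^q\Phi)-p(p-1)\,\CA(DU)\cdot D(\eta^q\Psi)\Big]\le0 .
\end{equation}
Here and in Step 2 the integrals are over $\{\eta w>0\}$. On this set put
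$$\xi=\frac{DU}V,\qquad z=\frac{nDw}w,\qquad\tau=\frac w{nV}\in\Big(0,\frac1n\Big).$$
Then $Dw=V\tau z$, $DV=V(\xi+\tau z)$ and $\Phi=\Psi/\tau$. Moreover
$$\CA(Du)-\CA(\nu DU)=V^{p-1}\tau b,\qquad \CA(DU)=V^{p-1}\CA(\xi),$$
$$D\Phi=\Phi\Big(\big(1-\tfrac1n\big)z+(2-p)(\xi+\tau z)\Big),\qquad D\Psi=\Psi\Big(z+(1-p)(\xi+\tau z)\Big).$$
So the bracket in (\ref{test}) equals
$$\eta^qw^n\Gamma+w^n\big(b-p(p-1)\CA(\xi)\big)\cdot D(\eta^q),$$
and both terms are integrable. Lemma \ref{alg} and (\ref{mono}) give, with $C_1\ge1$,
\begin{equation}\label{cac1}
\int\eta^qw^n\big(|\xi|^p+h|z|\big)\le C_1\int\eta^{q-1}|\eta'|\,w^n\big(h+|\xi|^{p-1}\big),
\end{equation}
where the left-hand side is finite.

\step{Step 2: An unweighted Caccioppoli inequality} The separable form of $U$ is used through the inequality $|DU|\ge\beta U$, which gives
\begin{equation}\label{nondeg}
|\xi|+\tau\ge c_1:=\min(\beta,1/n).
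\end{equation}
We claim that, for every $\ell\ge1$,
\begin{align}
\ell\,(h+|\xi|^{p-1})&\le\tfrac12\big(|\xi|^p+h|z|\big)+C\ell^q,\label{i1}\\
|z|&\le C\big(1+|\xi|^p+h|z|\big).\label{i2}
\end{align}
For (\ref{i1}), Young's inequality gives $\ell|\xi|^{p-1}\le\frac14|\xi|^p+C\ell^p$. If $|z|\ge2\ell$, then $\ell h\le\frac12h|z|$. If $|z|<2\ell$, then $\ell h\le2\ell^2(|\xi|+2\ell\tau)^{p-2}$, since $h$ increases with $|z|$. For $p\le2$ this is at most $2c_1^{p-2}\ell^2$ by (\ref{nondeg}). For $p>2$ it is at most $\frac14|\xi|^p+C\ell^p$ by Young's inequality.

Inequality (\ref{i2}) is clear if $|z|\le\max(1,|\xi|)$. Otherwise $c_1\le|\xi|+\tau|z|\le2|z|$. Then $h\ge c_1^{p-2}$ for $p\ge2$ and $h\ge2^{p-2}$ for $p<2$, and (\ref{i2}) follows.

We insert (\ref{i1}), with $\ell=C_1(1+|\eta'|)/\eta$, into (\ref{cac1}) and absorb the first term. Then we use (\ref{i2}) and $|D(w^n)|=w^n|z|$. The result is
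\begin{equation}\label{cac2}
\int|D(\eta^qw^n)|\le C\,(1+\|\eta'\|_\infty)^q\int_{\{\eta>0\}}w^n .
\end{equation}

\step{Step 3: De Giorgi's iteration} For $k\ge0$ the subsolution $u-k$ satisfies the same hypotheses as $u$. Hence (\ref{cac2}) holds for $(w-k)_+$, with the same constant. Fix $k>0$ and put
$$k_j=k(1-2^{-j}),\qquad I_j=\{|t|<\tfrac12+2^{-j-1}\},\qquad y_j=\int_{Q_{I_j}}(w-k_j)_+^n .$$
Choose $\eta\in C_c^\infty(I_j)$ with $\eta=1$ on $I_{j+1}$ and $|\eta'|\le C2^j$. As $\overline S$ is compact, the Sobolev inequality $\|f\|_{L^{(d+1)/d}}\le C\|f\|_{W^{1,1}}$ holds in $W_0^{1,1}(Q_I)$. We apply it to $f=\eta^q(w-k_{j+1})_+^n$. By (\ref{cac2}) and the inequalities of H\"older and Chebyshev,
$$y_{j+1}\le C2^{qj}y_j\,\big|\{w>k_{j+1}\}\cap Q_{I_j}\big|^{\frac1{d+1}}\le C2^{(q+n)j}\,y_j\,(k^{-n}y_j)^{\frac1{d+1}} .$$
Therefore $y_j\to0$ as soon as $k^n\ge C'y_0$. For such $k$ we have $w\le k$ on $\{|t|\le\frac12\}\times S$, which is the desired estimate.\qeda

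\begin{thebibliography}{99}

\bibitem{An} A. Ancona, \emph{On positive harmonic functions in cones and cylinders}, Rev. Mat. Iberoam. {\bf 28} (2012), 201--230.

\bibitem{BNV} H. Berestycki, L. Nirenberg, S. R. S. Varadhan, \emph{The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. {\bf 47} (1994), 47--92.

\bibitem{Bj} A. Bj\"orn, \emph{Weak barriers in nonlinear potential theory}, Potential Anal. {\bf 27} (2007), 381--387.

\bibitem{Dib} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. {\bf 7} (1983), 827--850.

\bibitem{Do} Y. Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. {\bf 3} (1957), 429--440.

\bibitem{GZ} R. Gariepy, W. P. Ziemer, \emph{A regularity condition at the boundary for solutions of quasilinear elliptic equations}, Arch. Rational Mech. Anal. {\bf 67} (1977), 25--39.

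\bibitem{GV} K. Gkikas, L. V\'eron, \emph{The spherical $p$-harmonic eigenvalue problem in non-smooth domains}, J. Funct. Anal. {\bf 274} (2018), 1155--1176.

\bibitem{HM} M. Hairer, J. C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Progr. Probab. {\bf 63}, Birkh\"auser, 2011, 109--117.

\bibitem{Ha} T. Hara, \emph{Boundary Harnack principle for $p$-harmonic functions on uniform domains}, arXiv:2612.00618 (2026).

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, {\sl Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem{KV} S. Kichenassamy, L. V\'eron, \emph{Singular solutions of the $p$-Laplace equation}, Math. Ann. {\bf 275} (1986), 599--615.

\bibitem{KM} T. Kilpel\"ainen, J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. {\bf 172} (1994), 137--161.

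\bibitem{Kr} I. N. Krol, \emph{The behaviour of the solutions of a certain quasilinear equation near zero cusps of the boundary}, Proc. Steklov Inst. Math. {\bf 125} (1973), 130--136.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. I}, Math. Ann. {\bf 283} (1989), 583--630.

\bibitem{LN} J. Lewis, K. Nystr\"om, \emph{Boundary behavior and the Martin boundary problem for $p$ harmonic functions in Lipschitz domains}, Ann. of Math. {\bf 172} (2010), 1907--1948.

\bibitem{Li} P. Lindqvist, \emph{On the equation $\dv(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$}, Proc. Amer. Math. Soc. {\bf 109} (1990), 157--164.

\bibitem{PV} A. Porretta, L. V\'eron, \emph{Separable $p$-harmonic functions in a cone and related quasilinear equations on manifolds}, J. Eur. Math. Soc. {\bf 11} (2009), 1285--1305; arXiv:0710.2974.

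\bibitem{St} S. G. Staples, \emph{$L^p$-averaging domains and the Poincar\'e inequality}, Ann. Acad. Sci. Fenn. Ser. A I Math. {\bf 14} (1989), 103--127.

\bibitem{To} P. Tolksdorf, \emph{On the Dirichlet problem for quasilinear equations in domains with conical boundary points}, Comm. Partial Differential Equations {\bf 8} (1983), 773--817.

\bibitem{To2} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations {\bf 51} (1984), 126--150.

\bibitem{Ve} L. V\'eron, \emph{Some existence and uniqueness results for solutions of some quasilinear elliptic equations on compact Riemannian manifolds}, Colloq. Math. Soc. J\'anos Bolyai {\bf 62} (1991), 317--352.

\end{thebibliography}
\end{document}
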